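\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The scalar problem for tame blocks]
{Determinants and the scalar problem for blocks with dihedral, semidihedral and quaternion defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~Erdmann's description of the tame blocks with two simple modules contains an undetermined scalar $c$, now known to be $0$ for dihedral defect groups. We determine it in all cases. It is $1$ for quaternion defect groups, and for semidihedral defect groups it is $1$ or $0$ according to the fusion system. We also prove that two tame blocks are derived equivalent over the Witt vectors if and only if their fusion systems are isomorphic, and that they are Morita equivalent as soon as their reductions modulo $2$ are.

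The proofs use determinants of units of finite order and do not use the classification of finite simple groups. Together with work of N.~Macgregor, which does use it, the results show that every block with quaternion defect groups is Morita equivalent to a principal block.
\end{abstract}

\maketitle

\section{Introduction}

K.~Erdmann \cite{Er} described the blocks of tame representation type by quivers and relations, and T.~Holm \cite{Ho1,Ho2} sorted her algebras into derived equivalence classes. For blocks with two simple modules, both descriptions depend on a scalar. The purpose of this article is to determine it.

Let $k$ be an algebraically closed field of characteristic $2$, let $\cO$ be its ring of Witt vectors and $K$ the field of fractions of $\cO$. By a \emph{tame block} we mean a block $B$ of $\cO G$, for a finite group $G$, whose defect group $D$ is dihedral, semidihedral or (generalized) quaternion of order $2^n\geq 8$. We put $s=2^{n-2}$ and $\overline B=B/2B$. As usual, $k(B)$ and $l(B)$ are the numbers of irreducible ordinary and Brauer characters.

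Erdmann's algebras can be written as one family. Take the quiver with vertices $1,2$, arrows $\beta:1\to2$ and $\gamma:2\to1$, and loops $\alpha$ at $1$ and $\eta$ at $2$. Paths are composed from left to right, and $x=\gamma\alpha\beta$. Let $\{m,l\}=\{1,s\}$, or let $\{m,l\}=\{2,s\}$ with $s\geq4$, and put $\iota=\min(m,l)-1$. For $a,c\in k$, the algebra $A^{m,l}(a,c)$ is defined by the vanishing of all sufficiently long paths and by
\begin{gather}
\gamma\beta=\iota\,\eta^{l-1},\qquad \beta\eta=\iota\,\alpha\beta x^{m-1},\qquad \eta\gamma=\iota\, x^{m-1}\gamma\alpha,\label{R1}\\
\eta^l=x^m,\qquad(\alpha\beta\gamma)^m=(\beta\gamma\alpha)^m,\qquad\alpha^2\beta=\gamma\alpha^2=0,\label{R2}\\
\alpha^2=a\,\beta x^{m-1}\gamma+c\,(\alpha\beta\gamma)^m.\label{R3}
\end{gather}
It is symmetric, with Cartan matrix $\left(\begin{smallmatrix}4m&2m\\2m&m+l\end{smallmatrix}\right)$. In $A^{s,1}$ and $A^{s,2}$ the loop $\eta$ is redundant.

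\begin{Thm}[\cite{Er}; see also {\cite[Section 4]{Bl2}}]\label{erdmann}
Let $B$ be a tame block with $l(B)=2$, and define $m$ and $a$ by Table~\ref{types}. Then $\overline B$ is Morita equivalent to $A^{m,s}(a,c)$ or $A^{s,m}(a,c)$ for some $c\in k$, unless its decomposition matrix consists of the rows $(1,0),(1,0),(0,1),(0,1)$ and $s-1$ rows $(1,1)$.
\end{Thm}

\begin{table}[ht]\caption{Tame blocks with two simple modules}\label{types}
\begin{tabular}{|c|c||c|c||c|c|}\hline
$D$&$k(B)$&$m$&$a$&name of $A^{m,s}$&name of $A^{s,m}$\\\hline\hline
dihedral&$s+3$&1&0&$D(2\mathcal B)$&$D(2\mathcal A)$\\\hline
semidihedral&$s+3$&1&1&$SD(2\mathcal B)_1$&$SD(2\mathcal A)_2$\\\hline
semidihedral&$s+4$&2&0&$SD(2\mathcal B)_2$&$SD(2\mathcal A)_1$\\\hline
quaternion&$s+4$&2&1&$Q(2\mathcal B)_1$&$Q(2\mathcal A)$\\\hline
\end{tabular}
\end{table}

\begin{Ques}
For each row of Table~\ref{types}, which scalars $c$ come from blocks?
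\end{Ques}

Only the first row has been settled so far. Holm and G.~Zhou \cite{HZh} studied the principal blocks of $PGL_2(q)$, $q\equiv\pm1\bmod 8$, by means of K\"ulshammer ideals and announced $c=1$. The correct value is $c=0$, as F.~Bleher \cite{Bl1} proved for principal blocks and F.~Eisele \cite{Ei1} for all dihedral blocks. Remark~\ref{correction} explains the discrepancy.

The best results for the other rows use the classification of finite simple groups (CFSG). For semidihedral defect groups, N.~Macgregor \cite[Theorem 2.4]{Ma} determined the decomposition matrices which occur, and left two possible scalars for each. For quaternion defect groups, C.~Eaton, Eisele, R.~Kessar, M.~Linckelmann and A.~A.~Schaeffer Fry \cite{EEKLS} recently proved Donovan's conjecture and showed that $c$ can be taken in $\{0,1\}$. They left open whether every such block is Morita equivalent to a principal block. The principal blocks themselves were classified in \cite{KL,KLS}. The preprints \cite{OA} announce Donovan's finiteness conjecture for all defect groups.

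Our main theorem answers the question completely.

\begin{Thm}\label{main}
Let $B$ be a tame block with $l(B)=2$, and let $m$ and $a$ be as in Table~\ref{types}. Then the scalar is $c=a$. That is, $\overline B$ is Morita equivalent to $A^{m,s}(a,a)$ or $A^{s,m}(a,a)$, and to neither $A^{m,s}(a,1-a)$ nor $A^{s,m}(a,1-a)$.
\end{Thm}

The proof describes $B$ over $\cO$, and a shorter version of it applies to three simple modules. This gives the derived equivalence classification of all tame blocks.

\begin{Thm}\label{derived}
For tame blocks $B$ and $B'$ the following are equivalent.
\begin{itemize}
\item[(i)] Their fusion systems are isomorphic.
\item[(ii)] $B$ and $B'$ are derived equivalent over $\cO$.
\item[(iii)] $\overline B$ and $\overline{B'}$ are derived equivalent over $k$.
\end{itemize}
Moreover, $B$ and $B'$ are Morita equivalent if and only if $\overline B$ and $\overline{B'}$ are.
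\end{Thm}

For quaternion blocks with three simple modules this is due to Eisele \cite{Ei2}. Uniqueness of lifts with a prescribed center was proved for dihedral blocks in \cite{Ei1} and in Eisele's thesis, and lifts of semidihedral blocks were studied in Lange's thesis; see the account in \cite[Section 3]{EEKLS}.

Neither theorem uses the CFSG, and so neither does the first corollary below. The second depends on it through \cite{Ma}. Its part (i) answers the question from \cite{EEKLS}.

\begin{Cor}\label{cor1}
Donovan's conjecture holds over $\cO$ for tame blocks. A tame block with two simple modules is determined up to Morita equivalence over $\cO$ by its defect group and its Cartan matrix.
\end{Cor}

\begin{Cor}\label{cor2}
In each entry below, fix one odd prime power $q$ for which the Sylow $2$-subgroups are isomorphic to $D$. Then $B$ is Morita equivalent over $\cO$ to exactly one block of the relevant list.
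\begin{itemize}
\item[(i)] For $D$ quaternion: the principal blocks of $D$, of $SL_2(q)$ with $q\equiv1$ and $q\equiv3\bmod4$, of $2.PGL_2(q)$ with $q\equiv1$ and $q\equiv3\bmod4$ (if $n\geq4$), and of $2.A_7$ (if $n=4$).
\item[(ii)] For $D$ semidihedral and $l(B)=2$: the principal blocks of $GU_2(q)$, $GL_2(q)$ and $PSL_2(q^2).2$, and a non-principal block of $3.M_{10}$ (if $n=4$).
\end{itemize}
\end{Cor}

We follow Eisele's strategy \cite{Ei1,Ei2}: pass to a derived equivalent $\cO$-order and exploit its symmetrizing form. Character values determine this order up to one parameter in $\cO$. The new step removes that parameter. An element of $D$ of order $2$ or $4$ yields a unit of $B$ with determinant $\pm1$ in every irreducible representation. Such a unit can be transported along a derived equivalence, and it forces the parameter to be $0$ or $1$ modulo $2$.

\begin{Rem}
We do not decide which of Erdmann's finitely many semidihedral algebras with three simple modules are realized by blocks; see \cite[Theorem 2.3]{Ma}. This question involves no scalars. It is all that remains of the Morita classification of tame blocks over $\cO$.
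\end{Rem}

Section~\ref{Sec:tools} introduces traces and determinants, and Section~\ref{Sec:facts} collects facts on generalized decomposition numbers. In Section~\ref{Sec:main} we derive Theorem~\ref{main} from a key proposition, which is proved in Section~\ref{Sec:key}. Section~\ref{Sec:three} treats three simple modules and proves the remaining statements.

\section{Traces and determinants}\label{Sec:tools}

Let $\val$ be the valuation of $\overline K$ with $\val(2)=1$. Let $\Lambda$ be an $\cO$-order in a semisimple $K$-algebra, and let $\Irr(\Lambda)$ be the set of characters $\chi$ of the simple left $\overline K\otimes\Lambda$-modules $V_\chi$. For $y\in\Lambda$ put
\[
\tr(y)=(\chi(y))_\chi,\qquad \det(y)=(\det(y|V_\chi))_\chi,\qquad L(\Lambda)=\tr(\Lambda).
\]
Vectors are multiplied entry by entry, and central elements are regarded as vectors through their central characters. The space $KL(\Lambda)$ consists of all vectors which are equivariant for the Galois group of $\overline K/K$. The traces $E_i=\tr(e_i)$ of the primitive idempotents are the columns of the decomposition matrix. The \emph{row} of $\chi$ means its row in this matrix.

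Galois conjugate characters have the same row. Hence, if a vector $y\in L(\Lambda)$ separates $\chi$ from the other characters with the same row, then
\begin{equation}\label{field}
\chi(\Lambda)\subseteq K(y_\chi).
\end{equation}

We use J.~Rickard's lifting theorem \cite[Theorem 3.3]{Ri2}: a tilting complex $\overline T$ over $\Lambda/2\Lambda$ lifts to a tilting complex over $\Lambda$, unique up to isomorphism, whose endomorphism ring is an $\cO$-order with reduction $\End(\overline T)$.

\begin{Lem}\label{transfer}
Let $\Lambda$ be an $\cO$-order derived equivalent to a block $B$. One can identify $\Irr(B)$ with $\Irr(\Lambda)$ and choose signs $\varepsilon=(\varepsilon_\chi)$ such that:
\begin{itemize}
\item[(i)] $Z(\Lambda)=Z(B)$ and $L(\Lambda)=\varepsilon L(B)$, and $\varepsilon$ identifies the $\Z$-spans of the columns of the two decomposition matrices;
\item[(ii)] for every $g\in B^\times$ there is $g'\in\Lambda^\times$ with $\det(g')_\chi=\det(g)_\chi^{\varepsilon_\chi}$ for all $\chi$.
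\end{itemize}
\end{Lem}

\begin{proof}
Let $T$ be a minimal tilting complex of right $\Lambda$-modules with endomorphism ring $B$. Over $\overline K$ it induces a derived equivalence of semisimple algebras. So $T\otimes_\Lambda V_\chi$ has homology in a single degree $i$, and this homology is a simple $\overline K\otimes B$-module. This defines the bijection and the sign $\varepsilon_\chi=(-1)^i$. The action of $Z(\Lambda)$ on $T$ gives the isomorphism of centers \cite{Ri1}.

Represent $g\in B$ by a chain map $(g^i)$. Then $\varepsilon\tr(g)$ is the alternating sum of the trace vectors of the $g^i$, and these lie in $L(\Lambda)$. Taking Euler characteristics of the summands of $T$ gives the corresponding inclusion for decomposition matrices. The inverse equivalence gives the opposite inclusions.

If $g$ is a unit, each $g^i$ is an automorphism because $T$ is minimal. Since $\Lambda$ is semilocal, the class $\sum(-1)^i[g^i]\in K_1(\Lambda)$ is represented by a unit $g'$. This unit satisfies (ii).
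\end{proof}

In this situation write $L=L(\Lambda)$ and
\[
\sigma_\chi=\varepsilon_\chi\,\chi(1)/|G|\in\Q,\qquad\sigma(y)=\sum_\chi\sigma_\chi y_\chi ,
\]
where $\chi(1)$ is the degree of $\chi$ as a character of $G$. The height of $\chi$ is $n+\val(\sigma_\chi)$. The vector $(\sigma_\chi)$ is a rational combination of the $E_i$, so $\sigma_\chi$ depends only on the row of $\chi$. By the \emph{columns} of a $2$-element $u\in G$ we mean the vectors $(\varepsilon_\chi d^u_{\chi\varphi})_\chi$ of signed generalized decomposition numbers. They satisfy the usual orthogonality relations.

\begin{Lem}\label{lattice}
The lattice $L$ is the $\cO$-span of all columns. A vector $y\in KL$ lies in $L$ if and only if $\sigma(yZ(\Lambda))\subseteq\cO$. In particular $\sigma(L)\subseteq\cO$.
\end{Lem}

\begin{proof}
We may take $\Lambda=B$. If $j$ is a primitive idempotent of $\cO C_G(u)$ belonging to $\varphi$, then $d^u_{\chi\varphi}=\chi(uj)$; see \cite{Pu1}. So the columns lie in $L$. They span it because Brauer characters have values in $\cO$. Finally, $L$ is $B/[B,B]$ modulo torsion, and the symmetrizing form $\sigma\circ\tr$ identifies $Z(B)$ with its $\cO$-dual.
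\end{proof}

\begin{Lem}\label{det}
Let $e\in\Lambda$ be an idempotent such that $R=e\Lambda e$ is commutative, and let $g\in1+\Lambda e\Lambda$. Then there is $y\in R$ with $\chi(y)=\det(g)_\chi$ whenever $\chi(e)\neq0$.
\end{Lem}

\begin{proof}
Write $g=1+\sum_iu_iv_i$ with $u_i\in\Lambda e$ and $v_i\in e\Lambda$. Let $y$ be the determinant over $R$ of the matrix $1+(v_iu_j)_{i,j}$. As $\dim eV_\chi=1$, the claim is the identity $\det(1+UV)=\det(1+VU)$.
\end{proof}

\section{Some block-theoretic facts}\label{Sec:facts}

Let $B$ be a tame block, $\Lambda$ an order derived equivalent to it, and $C=\langle\rho\rangle$ a cyclic subgroup of index $2$ in $D$. We need the following results of R.~Brauer \cite{Br} and J.~B.~Olsson \cite{Ol}.

\begin{itemize}
\item[(F1)] One has $l(B)\leq3$ and $k(B)=s+3+h$. There are four characters of height $0$, $s-1$ of height $1$, and $h$ further ones of height $n-2$. If $l(B)=1$, then $B$ is nilpotent. If $l(B)=2$, the possibilities are those of Table~\ref{types}, with $n\geq4$ in the last three rows. If $l(B)=3$, then $h=0,1,2$ for $D$ dihedral, semidihedral, quaternion respectively. The triple $(D,k(B),l(B))$ and the fusion system determine each other.
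\item[(F2)] The generators of $C$ give $s/2$ conjugacy classes of subsections, one for each $D$-class. Each has a single column, of squared length $2s$.
\item[(F3)] If $l(B)=2$, some $u\in D\setminus C$ is not fused into $C$. Its subsection has a single column $N$, of squared length $4$.
\end{itemize}

The columns in (F2) and (F3) are non-zero at every character of height $0$; see \cite{Bro}. Since $u^4=1$ and $u$ is $D$-conjugate to $u^{-1}$, the entries of $N$ are rational integers. Thus $N$ is $\pm1$ at the characters of height $0$ and vanishes elsewhere.

The next lemma was proved with the CFSG in \cite[Theorem 1.1]{Ma}.

\begin{Lem}\label{exception}
The exceptional decomposition matrix in Theorem~\ref{erdmann} does not occur.
\end{Lem}

\begin{proof}
Suppose it does, and let $\Lambda$ be the basic order of $B$. As $s-1$ is odd, the characters of height $0$ are the first four. By orthogonality to $E_1$ and $E_2$ we can number them so that $N=(1,-1,1,-1,0,\dots,0)$. Write $N=\tr(y)$. Then $\tr(e_2ye_2)$ begins with $(0,0,1,-1)$, so its scalar product with $N$ is $2$. But by Lemma~\ref{lattice} and orthogonality, the scalar product of any vector of $L$ with $N$ lies in $4\cO$.
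\end{proof}

Let $\zeta$ be a primitive $2s$-th root of unity. Put $\zeta'=-\zeta^{-1}$ if $D$ is semidihedral and $\zeta'=\zeta^{-1}$ otherwise. Define
\[
\theta_r=\zeta^r+\zeta'^{\,r},\qquad\Theta=\{0\}\cup\{\pm\theta_r:1\leq r<s/2\},\qquad F(X)=\prod_{\theta\in\Theta}(X-\theta)\in\Z[X].
\]
The $s-1$ elements of $\Theta$ are the values at $\rho$ of the irreducible characters of $D$ of degree $2$. For $1\leq r<s/2$ we have $\val(\theta_r)=\val(1-\zeta^{2r})$, which lies strictly between $0$ and $1$. Comparing with $\prod_{r=1}^{s-1}(1-\zeta^{2r})=s$, we get
\begin{equation}\label{F}
F(X)\equiv X^{s-1}\bmod2,\qquad F(2)=-F(-2)\ \text{ is an odd multiple of } s.
\end{equation}
If $s\geq4$, then $K(\theta_1)$ is ramified of degree $s/2$ over $K$, and $\theta_1$ is a prime element.

\begin{Lem}\label{column}
Suppose that $s-1$ characters of $\Lambda$ of positive height, called exceptional, have the same row. Suppose that any other pair of characters with equal rows is separated by $N$ (so that there is no such pair if $l(B)=3$). Let $W$ be the column of $\rho$ or its negative.

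Then $W$ is $\pm1$ at the characters of height $0$, takes each value $\theta\in\Theta$ at exactly one exceptional character $\chi_\theta$, and vanishes elsewhere. The part $w_0$ of $W$ supported on the characters of height $0$ is orthogonal to all columns except those in (F2).
\end{Lem}

\begin{proof}
The entries of $W$ lie in the subring of $\Z[\zeta]$ fixed by $\zeta\mapsto\zeta'$. Hence
\[
W=w_0+\sum_{1\leq r<s/2}\theta_rw_r
\]
with integer vectors $w_r$. Up to a common sign, the Galois conjugates of $W$ are the columns in (F2). They arise from the $w_r$ through an invertible matrix which depends only on $D$. So the $w_r$ are orthogonal to all other columns, and their Gram matrix is the same as for the block $\cO D$. The character table of $D$ shows that this matrix is $\operatorname{diag}(4,2,\dots,2)$.

Let $r\geq1$. Being orthogonal to the $E_i$, the vector $w_r$ has entries $1$ and $-1$ at two characters with the same row. These are exceptional, since $w_r$ is orthogonal to $N$ when $l(B)=2$. By orthogonality, these $w_r$ have disjoint supports. Finally, $w_0$ agrees with $W$ at the four characters of height $0$. It is therefore non-zero there and zero elsewhere.
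\end{proof}

\section{Proof of the main theorem}\label{Sec:main}

We begin with two lemmas over $k$. The first is Holm's construction \cite{Ho1,Ho2}. We include the calculation because the scalars have to be followed through it.

\begin{Lem}\label{mutation}
Let $A=A^{m,l}(a,c)$. Consider the tilting complex $T=T_1\oplus T_2$ obtained by mutation at the vertex $1$, where $T_2=e_2A$ and $T_1$ is $(\beta,\alpha\beta):e_2A\oplus e_2A\to e_1A$, with all copies of $e_2A$ in degree $0$. Then $\End(T)\cong A^{l,m}(a,c)$.
\end{Lem}

\begin{proof}
Note that $x\eta=\eta x=0$ and $x^{m-1}\gamma\beta=0$. Define chain maps by
\[
\alpha'=\left(\begin{pmatrix}0&0\\1&0\end{pmatrix},\alpha\right),\qquad
\beta'=\begin{pmatrix}\eta\\\iota x^{m-1}\end{pmatrix},\qquad\gamma'=(0,1),\qquad\eta'=x.
\]
Then $x'=\gamma'\alpha'\beta'=\eta$. All relations of $A^{l,m}(a,c)$ hold as equations of chain maps, except those for $\eta'\gamma'$, $(\alpha'\beta'\gamma')^l$ and $\alpha'^2$. These three hold up to the homotopies
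\[
\gamma,\qquad\begin{pmatrix}x^{m-1}\gamma\alpha\\x^{m-1}\gamma\end{pmatrix},\qquad\begin{pmatrix}a\\c\end{pmatrix}x^{m-1}\gamma
\]
respectively. We obtain a homomorphism $A^{l,m}(a,c)\to\End(T)$.

A symmetrizing form of $\End(T)$ is non-zero on $x'^{\,l}=\eta^l$, which spans the socle of $\End(T_2)$. Hence it is non-zero on $(\alpha'\beta'\gamma')^l$ as well. So the homomorphism is injective on the socle, and thus injective. By the Cartan matrices, both algebras have dimension $9l+m$.
\end{proof}

For $m=1$ the next lemma is known from \cite{Er,Ka,HZi}. For the quaternion algebras, compare \cite[Section 4]{EEKLS}.

\begin{Lem}\label{invariant}
Let $m\in\{1,2\}$ and $A^{m,s}(a,c)\cong A^{m,s}(a',c')$. Then $a=0$ if and only if $a'=0$, and $c=0$ if and only if $c'=0$.
\end{Lem}

\begin{proof}
Put $A=A^{m,s}(a,c)$ and $b=\beta\gamma$. The diagonal Cartan invariants differ, so we may assume that the isomorphism preserves $e_1$ and $e_2$.

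If $m=1$, the squares of the elements of $\rad(e_1Ae_1)$ span $k\alpha^2$. This space lies in the socle exactly when $a=0$. Since $b$ is a commutator and $\alpha b\notin[A,A]$, it lies in $[A,A]$ exactly when $c=0$.

Let $m=2$, and let $\alpha',\beta',\gamma',\eta'$ be generators of $A$ satisfying the relations for $(a',c')$. As $e_1Ae_2=e_1Ae_1\beta$, we may assume $\beta'=\beta$ after an inner automorphism. The algebra $e_1Ae_1$ has the basis $e_1,\alpha,b,\alpha b,b\alpha,\alpha b\alpha,b\alpha b,(\alpha b)^2$, and $b^2=0$. Omitting longer paths, write
\[
\alpha'=\lambda\alpha+\mu b+\mu_1\alpha b+\mu_2b\alpha+\cdots,\qquad\gamma'=g\gamma+g_1\gamma\alpha+\cdots,\qquad\lambda g\neq0.
\]
Since $\gamma'\beta=\eta'^{\,s-1}$ lies in the span of $\eta^{s-1}$ and $\eta^s$, we have $g_1=0$. Then
\begin{gather*}
\beta x'\gamma'=g^2\lambda\,b\alpha b,\qquad(\alpha'\beta\gamma')^2=g^2\lambda^2(\alpha b)^2,\\
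\alpha'^2=\lambda^2\alpha^2+\lambda\mu(\alpha b+b\alpha)+(\mu_1+\mu_2)(\lambda\,\alpha b\alpha+\mu\,b\alpha b)+(\mu_1+\mu_2)^2(\alpha b)^2.
\end{gather*}
Relation \eqref{R3} forces $\mu=0$ and $\mu_1=\mu_2$. It then gives $\lambda a=g^2a'$ and $c=g^2c'$.
\end{proof}

\begin{Prop}[Key proposition]\label{key}
Let $B$ be a tame block with $l(B)=2$, and let $m$ and $a$ be as in Table~\ref{types}. Let $\Lambda$ be an $\cO$-order derived equivalent to $B$ with $\Lambda/2\Lambda\cong A^{m,s}(a,c)$, and let $1=e_1+e_2$ lift the vertex idempotents. Then $\Lambda$ is generated by $e_1,e_2$ and elements
\[
t\in e_1\Lambda e_1,\qquad\beta\in e_1\Lambda e_2,\qquad\gamma\in e_2\Lambda e_1,\qquad\eta\in e_2\Lambda e_2
\]
which act in the irreducible representations as in Table~\ref{reps}, for some $\delta\in\{0,1\}$. Here $\lambda=1-\delta s$ if $m=1$, and $\lambda=1$ if $m=2$. If $s=2$, one can take $\delta=0$.
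\end{Prop}

\begin{table}[ht]\caption{The irreducible representations of $\Lambda$}\label{reps}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c||c|c|c|c|}\hline
character&row&$t$&$\beta$&$\gamma$&$\eta$\\\hline\hline
$\chi_1$&$(1,0)$&$1$&&&\\\hline
$\chi_2$&$(1,0)$&$-1$&&&\\\hline
$\chi_3$&$(1,1)$&$\lambda$&$1$&$2s/m$&$2$\\\hline
$\chi_4$&$(1,1)$&$-\lambda$&$1$&$-2s/m$&$-2$\\\hline
$\chi_\theta$, $\theta\in\Theta$&$(0,1)$&&&&$\theta$\\\hline
$\psi$ (only if $m=2$)&$(2,1)$&$\left(\begin{smallmatrix}0&1-2\delta\\1&0\end{smallmatrix}\right)$&$\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)$&$(0,2)$&$0$\\\hline
\end{tabular}
\end{table}

We identify the elements of the commutative ring $e_2\Lambda e_2$ with their trace vectors. A vector supported on $\chi_3,\chi_4,\psi$ is written $(y_3,y_4,y_\psi)$, with the last entry omitted if $m=1$. Put
\[
p=(s,-s,0),\qquad\omega=(2s,2s,0),\qquad\text{and, if $m=2$,}\quad v=(s,s,2).
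\]
For $\eta$ as in the table,
\begin{equation}\label{mult}
\eta p=\omega,\quad\eta v=2p,\quad p^2=\tfrac s2\,\omega,\quad pv=sp,\quad v^2=2v+(\tfrac s2-1)\omega.
\end{equation}
By \eqref{F}, $F(\eta)$ is an odd multiple of $p$. So $p\in\cO[\eta]$, and modulo $2$ we have $p\equiv\eta^{s-1}$ and $\omega\equiv\eta^s$.

\begin{Lem}\label{reduction}
In Proposition~\ref{key} one has $\Lambda/2\Lambda\cong A^{m,s}(\delta,\delta)$, and $\delta=a$.
\end{Lem}

\begin{proof}
It suffices to find generators of $\Lambda/2\Lambda$ satisfying the relations of $A^{m,s}(\delta,\delta)$. Indeed, the dimensions agree, and Lemma~\ref{invariant} then gives $\delta=a$.

For $m=1$, the ring $e_1\Lambda e_1$ is commutative, and the table gives
\[
\gamma\beta=2p,\quad\gamma t\beta=\lambda\omega,\quad\lambda\beta\eta=2t\beta,\quad\lambda\eta\gamma=2\gamma t,\quad\lambda(t^2-e_1)=\delta(\tfrac s2-1)\,t\beta\gamma.
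\]
Reduce modulo $2$ and put $\alpha=t+e_1$. We get $\gamma\beta=\beta\eta=\eta\gamma=0$, $\gamma\alpha\beta=\eta^s$ and $\alpha^2=\delta(\beta\gamma+\alpha\beta\gamma)$, which imply all the relations.

For $m=2$, the table gives $\gamma\beta=p$, $\gamma t\beta=v$ and
\begin{gather*}
2t\beta=t\beta v+(1-\tfrac s2)\beta\eta,\qquad2\gamma t=v\gamma t+(1-\tfrac s2)\eta\gamma,\\
\beta p=\tfrac s2\,\beta\eta,\qquad p\gamma=\tfrac s2\,\eta\gamma,\qquad t^2=e_1-\delta(t\beta\gamma+\beta\gamma t-\beta\eta\gamma).
\end{gather*}
Here $s/2$ is even. Modulo $2$ we thus have $\beta\eta=t\beta v$, $\eta\gamma=v\gamma t$ and $\beta p=p\gamma=0$. By \eqref{mult}, also $\eta v=v^3=0$. In $\Lambda/2\Lambda$ put
\[
\alpha=t+e_1+\delta\beta\gamma,\qquad\eta'=\eta+v.
\]
Then $x=\gamma\alpha\beta=v+p$, and
\begin{gather*}
\gamma\beta=\eta'^{\,s-1},\qquad\beta\eta'=\alpha\beta x,\qquad\eta'\gamma=x\gamma\alpha,\\
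\alpha^2=\delta\beta\eta\gamma=\delta\,t\beta v\gamma=\delta\bigl(\beta x\gamma+(\alpha\beta\gamma)^2\bigr).
\end{gather*}
From $\alpha^2=\delta\beta\eta\gamma$ we get $\alpha^2\beta=\gamma\alpha^2=0$. The other two relations in \eqref{R2} follow from \eqref{R1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{erdmann} and Lemma~\ref{exception}, $\overline B$ is Morita equivalent to $A^{m,s}(a,c)$ or $A^{s,m}(a,c)$. In both cases it is derived equivalent to $A^{m,s}(a,c)$, by Lemma~\ref{mutation}. Rickard's lifting theorem provides an order $\Lambda$ as in Proposition~\ref{key}, and Lemma~\ref{reduction} shows that $A^{m,s}(a,c)\cong A^{m,s}(a,a)$. Mutating at the vertex $1$ gives $A^{s,m}(a,c)\cong A^{s,m}(a,a)$. By Lemma~\ref{invariant}, the scalar we started from cannot be $1-a$.
\end{proof}

\begin{Rem}\label{correction}
Let $J$ be the radical of the center modulo the first K\"ulshammer ideal. In \cite{HZh} one finds $\dim J/J^2=2$ for the principal block of $PGL_2(q)$, and this is compared with the values $3$ for $c=0$ and $2$ for $c=1$, taken from \cite{HZi}. Those values count the generator $\alpha\beta\gamma+\beta\gamma\alpha+\gamma\alpha\beta$. In $A^{1,s}(0,c)$ this element lies in the socle, and hence in the K\"ulshammer ideal. For $s\geq4$ the correct values are therefore $2$ and $1$, and the computation in \cite{HZh} gives $c=0$.
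\end{Rem}

\section{Proof of the key proposition}\label{Sec:key}

Let $\Lambda$ satisfy the hypotheses of Proposition~\ref{key}. Put
\[
A=\Lambda/2\Lambda,\quad R=e_2\Lambda e_2,\quad M=e_1\Lambda e_2,\quad J=e_2\Lambda e_1\Lambda e_2,\quad H=e_1\Lambda e_2\Lambda e_1.
\]

\begin{Lem}\label{shape}
The characters of $\Lambda$ have the rows in Table~\ref{reps}. The characters $\chi_1,\dots,\chi_4$ have height $0$, $\psi$ has height $n-2$, and one can arrange $N=(1,-1,1,-1,0,\dots,0)$. The pair $(\chi_1,\chi_2)$ maps $\Lambda/\Lambda e_2\Lambda$ isomorphically onto $\cO(1,1)+\cO(1,-1)$. Finally,
\[
R=\{y\in L:y_1=y_2=0\},
\]
and $R$ contains an element $\eta$ acting as in the table.
\end{Lem}

\begin{proof}
As $A/Ae_2A=k[\alpha]/(\alpha^2)$, the $\cO$-module $\Lambda/\Lambda e_2\Lambda$ has two generators. So at most two characters vanish on $e_2$, and they have row $(1,0)$. By the Cartan matrix, at most $m+s$ characters do not vanish on $e_2$. Since $k(B)=m+s+2$, both bounds are attained, and $\chi(e_2)\leq1$ for all $\chi$. Summing over the characters with $\chi(e_2)=1$, we have $\sum\chi(e_1)=2m$ and $\sum\chi(e_1)^2=4m-2$. This determines the rows.

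Characters with equal rows have equal heights, and $s-1$ is odd. So (F1) determines the heights. The form of $N$ follows from its orthogonality to $E_1$ and $E_2$. By \eqref{field}, the characters $\chi_1,\dots,\chi_4,\psi$ have values in $\cO$. Thus $(\chi_1,\chi_2)$ embeds $\Lambda/\Lambda e_2\Lambda$ into $\cO\times\cO$. The image is a local ring containing $(1,-1)$, hence is as stated. In particular, an element killed by $\chi_1$ and $\chi_2$ lies in $\Lambda e_2\Lambda$. As $\tr(\Lambda e_2\Lambda)=\tr(R)$, the description of $R$ follows.

Now Lemma~\ref{column} applies. Since $w_0$ is orthogonal to $E_1,E_2$ and $N$, we can choose the sign of $W$ so that $w_0=(-1,1,1,-1,0,\dots,0)$. Take $\eta=W+N$.
\end{proof}

Let $I\supseteq J$ be the ideal of elements of $R$ which vanish at all exceptional characters.

\begin{Lem}\label{ring}
One has $R=\cO[\eta]+I$. The ideal $I$ has the $\cO$-basis $p,\omega$ if $m=1$, and $p,v,\omega$ if $m=2$.
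\end{Lem}

\begin{proof}
The algebra $R/J$, and hence $R/I$, is generated by a lift $\eta_0$ of the loop at the vertex $2$. If $s=2$, then $R/I=\cO$. If $s\geq4$, write $\eta\equiv f(\eta_0)\bmod I$ and apply $\chi_{\theta_1}$. By \eqref{field}, its values lie in $K(\theta_1)$, where $\theta_1$ is a prime element and $2$ is not. Hence $f(0)\in2\cO$ and $f'(0)$ is a unit. So $\eta$ generates $R/I$.

Let $I_0$ be the span of the proposed basis. The rational numbers $\sigma_{\chi_3}=\sigma_{\chi_4}$ and $\sigma_\psi$ have valuations $-n$ and $-2$, so $\sigma(I_0)\subseteq\cO$. By \eqref{mult}, $I_0$ is closed under multiplication by $\eta$ and by $I_0$.

Let $y\in I$. If $m=2$, then $y_\psi\in2\cO$ because $R$ is local. Subtracting a multiple of $v$ in that case, we obtain a vector $y'$ supported on $\chi_3,\chi_4$ with $\sigma(y'),\sigma(\eta y')\in\cO$. These conditions say that $y'_3+y'_4\in4s\cO$ and $y'_3-y'_4\in2s\cO$. So $y'\in\cO p+\cO\omega$, and $I\subseteq I_0$.

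It follows that $I_0Z(\Lambda)\subseteq I_0R\subseteq I_0$. Lemma~\ref{lattice} gives $I_0\subseteq L$, and so $I_0\subseteq I$.
\end{proof}

\begin{Lem}\label{unit}
There is $g\in\Lambda^\times$ such that all entries of $\det(g)$ are $\pm1$, and $\chi_1(g)=1$, $\chi_2(g)=-1$.
\end{Lem}

\begin{proof}
In this paragraph, characters are evaluated on $\cO G$. Take $u$ as in (F3) and a primitive idempotent $j\in\cO C_G(u)$ with $\varepsilon_\chi\chi(uj)=N_\chi$. Let $g_0$ be the image of $uj+1-j$ in $B$. The eigenvalues of $u$ on the image of $j$ are fourth roots of unity. The two primitive ones occur equally often, since $\chi(uj)$ is rational. Hence $\det(g_0)_\chi=(-1)^{n_\chi}$, where
\[
n_\chi=\tfrac14\bigl(\chi(j)+\chi(u^2j)-2\chi(uj)\bigr)
\]
is the multiplicity of $-1$. The vectors $(\varepsilon_\chi\chi(j))$ and $(\varepsilon_\chi\chi(u^2j))$ are sums of columns of $1$ and $u^2$. Both elements have smaller order than $u$ and $\rho$. So the two vectors are orthogonal to $N-w_0=(2,-2,0,\dots,0)$. Therefore
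\[
\varepsilon_{\chi_1}n_{\chi_1}-\varepsilon_{\chi_2}n_{\chi_2}=-1,
\]
and $\det(g_0)$ has opposite signs at $\chi_1$ and $\chi_2$.

Lemma~\ref{transfer}(ii) gives a unit of $\Lambda$ with the same determinants. Multiply it by $e_2-e_1$ if necessary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Write $N=\tr(y)$ and put $t=e_1ye_1$. Then
\[
\tr(t)=N-z\qquad\text{with }z=e_2ye_2\in I.
\]
We may change $t$ by any element of $H$, and thereby change $z$ by any element of $J$. By Lemma~\ref{shape}, $e_1\Lambda e_1=\cO e_1+\cO t+H$.

Let $\beta,\gamma$ lift the arrows with these names. The relations of $A$ show that $M/M\rad R$ has dimension $2$, with basis $\beta,\alpha\beta$. It is annihilated by $H$. Hence, for every allowed choice of $t$,
\begin{equation}\label{gen}
M=\beta R+t\beta R,\qquad\text{and likewise}\qquad e_2\Lambda e_1=R\gamma+R\gamma t.
\end{equation}
In particular $J=\gamma M$. Moreover, $\Lambda$ is generated by $e_1,t,\gamma,R$ and any $\beta$ satisfying \eqref{gen}.

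The unit $t+e_2$ is congruent modulo $\Lambda e_2\Lambda$ to the unit $g$ of Lemma~\ref{unit}. Applying Lemma~\ref{det} to $(t+e_2)g^{-1}$, we find $r\in R$ with
\begin{equation}\label{constraint}
r_\chi=\pm\det(t\,|\,e_1V_\chi)\quad(\chi\neq\chi_1,\chi_2),\qquad\sigma(r)\in\cO.
\end{equation}
At the exceptional characters this means $r_\chi=\pm1$.

\smallskip
\emph{Case $m=1$.} In $A$ we have $\gamma\beta=0$ and $\gamma\alpha\beta\neq0$. So in $\Lambda$ we have $\gamma\beta\in I\cap2R=2I$, while $\gamma t\beta\notin2R$ by \eqref{gen}. Write $\gamma\beta=2\mu p+2\mu'\omega$. As $t$ acts on $\chi_3,\chi_4$ by $(1,-1)-z$, we get $\gamma t\beta\equiv\mu\omega\bmod2I$. Thus $\mu$ is a unit.

The ring $\cO[t]$ acts on $\chi_3,\chi_4$ with image $S=\cO(1,1)+\cO(1,-1)$. Now $\gamma\beta=2p\cdot(\mu+2\mu'(1,-1))$, and the second factor is a unit of $S$. Multiplying $\beta$ by a unit of $\cO[t]$, we arrange $\gamma\beta=2p$. Then $J=2pS=2\cO p+\cO\omega$. So we can take $z=\delta p$ with $\delta\in\cO$, and we are free to change $\delta$ modulo $2\cO$.

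Now $r_3$ and $r_4$ in \eqref{constraint} are $\pm(1-\delta s)$. They are congruent modulo $4$ by Lemma~\ref{ring}, hence equal. All $\sigma_\chi$ are rational, so $\sigma(r)\in\cO$ gives
\[
2s\,\sigma_{\chi_3}\,\delta\in\Q+\cO.
\]
Since $\val(2s\sigma_{\chi_3})=-1$, we get $\delta\in(\Q\cap\cO)+2\cO$. Hence we can take $\delta\in\{0,1\}$. As $R=\cO[\eta]$, this proves the proposition for $m=1$. If $s=2$ and $\delta=1$, replacing $t$ by $-t$ and interchanging $\chi_1,\chi_2$ gives $\delta=0$.

\smallskip
\emph{Case $m=2$.} Here $R/(J+2R)$ has dimension $s-1$, which is the rank of $R/I$. So $J=I$, and we choose $t$ with $z=0$. On $e_1V_\psi$ the element $t$ has trace $0$, so its square is a scalar $\kappa\in\cO^\times$. In \eqref{constraint} we have $r_\psi=\pm\kappa$, and all other entries are rational. Hence $\sigma_\psi\kappa\in\Q+\cO$. Since $\val(\sigma_\psi)=-2$, this yields
\begin{equation}\label{kappa}
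\kappa\equiv\pm1\bmod4\cO.
\end{equation}

As $I=\gamma M$, we can choose a new $\beta\in M$ with $\gamma\beta=p$. Then $\gamma t\beta=(s,s,\mu)\in I$, and Lemma~\ref{ring} gives $\mu\equiv2\bmod4$. By \eqref{mult}, $I\rad R=2I+\cO\omega$. So $\gamma\beta$ and $\gamma t\beta$ are linearly independent in $I/I\rad R$. Therefore $\beta$ and $t\beta$ are independent in $M/M\rad R$, and \eqref{gen} still holds.

Both $t$ and $\beta\gamma$ have trace $0$ on the plane $e_1V_\psi$. Hence $t\beta\gamma+\beta\gamma t-\beta\eta\gamma$ acts on it as the scalar $\mu$, and it acts as $0$ in all other representations. So $H$ contains an element $\nu$ acting as $2$ on $e_1V_\psi$ and as $0$ elsewhere.

Multiplying $t$ by an element of $e_1+\cO\nu$ preserves $\tr(t)$ and multiplies $\kappa$ by the square of an arbitrary element of $1+2\cO$. These squares fill up $1+4\cO$, because $X^2+X=b$ is solvable in $\cO$ for every $b\in\cO$. By \eqref{kappa} we can thus arrange $\kappa=1-2\delta$ with $\delta\in\{0,1\}$. Multiplying $\beta$ by an element of $e_1+\cO\nu$, we then arrange $\gamma t\beta=v$ without changing $\gamma\beta$.

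In the basis of $e_1V_\psi$ given by $\beta$ and $t\beta$, the matrices are now those of Table~\ref{reps}. By Lemma~\ref{ring}, $R$ is generated by $\eta$ and $\gamma t\beta$. This completes the proof.
\end{proof}

\section{The case of three simple modules}\label{Sec:three}

Let $l(B)=3$. By Holm's classification (\cite{Ho1,Ho2}; see the lists in \cite[Sections 2 and 3]{ZZ}), $\overline B$ is derived equivalent to
\[
A=D(3\mathcal K)^{s,1,1},\qquad SD(3\mathcal K)^{s,2,1}\qquad\text{or}\qquad Q(3\mathcal K)^{s,2,2},
\]
according to the type of $D$. These algebras have vertices $1,2,3$ and generators $x_{ij}\in e_iAe_j$ for $i\neq j$. There are multiplicities $m_{ij}=m_{ji}$ with $m_{12}=s$ and $m_{13},m_{23}\in\{1,2\}$, and exactly $h$ of the last two equal $2$. Put $p_{ij}=x_{ij}x_{ji}$ and let $\{i,j,j'\}=\{1,2,3\}$. We use only the following consequences of the relations.

\begin{itemize}
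\item[(a)] The elements $p_{ij}^rx_{ij}$, $0\leq r<m_{ij}$, form a basis of $e_iAe_j$.
\item[(b)] The algebra $e_iAe_i$ has dimension $m_{ij}+m_{ij'}$ and is spanned by $e_i$ and the powers of $p_{ij}$ and $p_{ij'}$. Its socle is spanned by $p_{ij}^{m_{ij}}=p_{ij'}^{m_{ij'}}$.
\item[(c)] If $D$ is dihedral, both $x_{12}x_{23}x_{31}$ and $x_{13}x_{32}x_{21}$ vanish. Otherwise one of them spans the socle of $e_1Ae_1$.
\end{itemize}

\begin{Prop}\label{three}
Any two $\cO$-orders which lift $A$ and are derived equivalent to blocks with defect group $D$ are isomorphic, by an isomorphism respecting the numbering of the vertices.
\end{Prop}

\begin{proof}
Let $\Lambda$ be such an order, and lift the $e_i$ and $x_{ij}$. We normalize these generators until their action in all irreducible representations is fixed.

\emph{Rows.} By (a), $e_i\Lambda e_j=\cO[p_{ij}]x_{ij}$. So $\dim\Hom(e_jV_\chi,e_iV_\chi)\leq\dim e_iV_\chi$, and a row with two non-zero entries has all entries at most $1$. As $\Lambda/\Lambda(1-e_i)\Lambda$ is a quotient of $\cO$, at most one row is supported on $\{i\}$, and its entry is $1$. Let $f$ be the number of rows $(1,1,1)$. By the Cartan matrix, $f$ rows are supported on each $\{i\}$ and $m_{ij}-f$ on each $\{i,j\}$. From $k(B)=s+3+h$ we get $f=1$.

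Let $\chi_1,\chi_2,\chi_3$ have the unit rows and $\chi_4$ the row $(1,1,1)$. Call the characters with row $(1,1,0)$ exceptional. If $m_{i3}=2$, let $\psi_i$ be the character whose row is supported on $\{i,3\}$.

\emph{Heights.} Write $(\sigma_\chi)=\sum f_iE_i$ with $f_i\in\Q$. The three rational numbers
\[
y_{ij}=2m_{ij}(f_i+f_j)=\sigma(E_i)+\sigma(E_j)-\sigma(E_{j'})
\]
lie in $\cO$ and are congruent modulo $2$. Each of $\sigma_{\chi_1},\dots,\sigma_{\chi_4}$ has the form $\frac14\sum_{i<j}\pm y_{ij}/m_{ij}$. If the $y_{ij}$ were even, no character would have height $0$. So they are odd. It follows that $\chi_1,\dots,\chi_4$ are the characters of height $0$, and that $\val(\sigma_{\psi_i})=-2$. Lemma~\ref{column} applies, and by orthogonality we can take $w_0=(-1,-1,-1,1,0,\dots,0)$.

\emph{The elements $p_{ij}$.} Let $I_{ij}$ consist of the vectors in $L$ supported on the $m_{ij}$ characters with $\chi(e_i)=\chi(e_j)=1$. Consider the $E_i$, the vectors $\tr(p_{ij})^r$ with $i<j$ and $1\leq r<m_{ij}$, and any one of the vectors $\tr(p_{ij})^{m_{ij}}$. By (b), these $k(B)$ vectors span $L$, so they form a basis. Hence $I_{ij}$ has the basis $\tr(p_{ij})^r$, $1\leq r\leq m_{ij}$. In particular, all entries of its vectors are non-units.

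Multiplying $x_{ij}$ by a unit of $\cO[p_{ij}]$, we can therefore make $\tr(p_{ij})$ equal to any prescribed $v_{ij}\in I_{ij}$ outside $2I_{ij}+I_{ij}^2$. The new elements still generate $\Lambda$. We make the following choices.

If $m_{i3}=1$, Lemma~\ref{lattice} shows that $I_{i3}$ is spanned by the vector $v_{i3}$ with entry $4s$ at $\chi_4$.

If $m_{i3}=2$, write $\tr(p_{i3})=(\lambda,\mu)$ in the coordinates $\chi_4,\psi_i$, with $\lambda,\mu\in2\cO$. The vectors of $I_{i3}$ supported on $\psi_i$ are spanned by $(0,\mu(\mu-\lambda))$. By Lemma~\ref{lattice} they are also spanned by $(0,4)$. So $\val(\mu)=1$, and $I_{i3}$ contains a vector $(\lambda',2)$. Applying $\sigma$ gives $\lambda'\equiv2s\bmod4s$. As $(4s,0)\in L$, we can take $v_{i3}=(2s,2)$.

Finally, take
\[
v_{12}=W+E_1+E_2+E_3-\sum_{i:\,m_{i3}=2}v_{i3}.
\]
Its entries are $4-2sh$ at $\chi_4$, $2+\theta$ at $\chi_\theta$, and $0$ elsewhere. The entry $2+\theta_1$ (or $2$, if $s=2$) is a prime element of the field of values of its character. Hence $v_{12}\notin2I_{12}+I_{12}^2$.

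\emph{The triangles.} All representations except $\chi_4$ are now determined. That one is determined by either of the numbers
\[
\tau=\chi_4(x_{12}x_{23}x_{31}),\qquad\tau'=\chi_4(x_{13}x_{32}x_{21}),
\]
whose product is the entry of $v_{12}v_{13}v_{23}$ at $\chi_4$. The traces of both triangles are supported on $\chi_4$, so $\tau,\tau'\in2^n\cO$.

If $D$ is not dihedral, then by (c) a specified one of the two traces lies outside $2L$, and its entry has valuation $n$. If $D$ is dihedral, both lie in $2L$, and $\val(\tau\tau')=2n+2$ forces $\val(\tau)=n+1$. Multiplying $x_{12}$ by a unit of $\cO$ and $x_{21}$ by its inverse, we make the number in question equal to $2^n$ or $2^{n+1}$ respectively. This leaves the $p_{ij}$ unchanged, and fixes $\Lambda$ as a subring of $\prod_\chi\End(V_\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{derived}]
Assume (i). By (F1), the blocks have the same $D$, $k(B)$ and $l(B)$. If $l(B)=1$, both are Morita equivalent to $\cO D$ by L.~Puig's theorem \cite{Pu2}. If $l(B)=2$, both are derived equivalent to the order of Table~\ref{reps} with $\delta=a$, by Section~\ref{Sec:main}. If $l(B)=3$, apply Rickard's lifting theorem and Proposition~\ref{three}. This proves (ii), which implies (iii).

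The implication from (iii) to (i) is known. A derived equivalence preserves $|D|$, $k(B)$ and $l(B)$. It also preserves the stable Auslander--Reiten quiver, which determines the type of $D$ \cite{Er}. Now use (F1).

Suppose finally that $\overline B$ and $\overline{B'}$ are Morita equivalent. Then (i) holds, and we may assume $l(B)\geq2$. Let $\Gamma,\Gamma'$ be the basic orders, and identify their reductions with one algebra $\overline\Gamma$. Choose a tilting complex $\overline T$ over $\overline\Gamma$ whose endomorphism ring is $A^{m,s}(a,a)$ or the algebra $A$ of this section. Its lifts have endomorphism rings $\Lambda,\Lambda'$. Under the resulting derived equivalences, $\Gamma$ and $\Gamma'$ correspond to tilting complexes $U$ over $\Lambda$ and $U'$ over $\Lambda'$.

By \cite{EJR}, any two basic tilting complexes over $\overline\Gamma$ are connected by a sequence of irreducible mutations. Choose such a sequence from $\overline T$ to $\overline\Gamma$, and record at each step the direction and the number of the summand which is exchanged. The same sequence leads from $\Lambda/2\Lambda$ to $U/2U$, and from $\Lambda'/2\Lambda'$ to $U'/2U'$.

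By Proposition~\ref{key} and Lemma~\ref{reduction}, or by Proposition~\ref{three}, there is an isomorphism $\Lambda\cong\Lambda'$ respecting the numbering of the vertices. It therefore carries $U/2U$ to a complex isomorphic to $U'/2U'$. By uniqueness of lifts, it carries $U$ to a complex isomorphic to $U'$. Taking endomorphism rings gives $\Gamma\cong\Gamma'$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1} and~\ref{cor2}]
By Theorem~\ref{derived}, it suffices to argue over $k$. For $l(B)\neq2$, Erdmann's classification leaves finitely many Morita classes for each $D$. For $l(B)=2$, the algebras in Theorem~\ref{main} belonging to a given $D$ have pairwise different Cartan matrices. This proves Corollary~\ref{cor1}.

For $l(B)=2$, the decomposition matrices which occur are exactly those of the blocks listed in Corollary~\ref{cor2}, and they are pairwise different \cite[Section 2]{Ma}. The quaternion blocks with $l(B)=3$ are classified over $k$ in \cite[Corollary 2.2]{Ma}, and those with $l(B)=1$ are nilpotent.
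\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl1} F.~M.~Bleher, \emph{Dihedral blocks with two simple modules}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3467--3479.

\bibitem{Bl2} F.~M.~Bleher, \emph{Brauer's generalized decomposition numbers and universal deformation rings}, Trans. Amer. Math. Soc. \textbf{366} (2014); arXiv:1204.0071.

\bibitem{Br} R.~Brauer, \emph{On $2$-blocks with dihedral defect groups}, Symposia Math. \textbf{13} (1974), 367--393.

\bibitem{Bro} M.~Brou\'e, \emph{On characters of height zero}, Proc. Sympos. Pure Math. \textbf{37} (1980), 393--396.

\bibitem{EEKLS} C.~Eaton, F.~Eisele, R.~Kessar, M.~Linckelmann and A.~A.~Schaeffer Fry, \emph{On $2$-blocks with quaternion defect groups}, arXiv:2608.12052.

\bibitem{Ei1} F.~Eisele, \emph{$p$-adic lifting problems and derived equivalences}, J. Algebra \textbf{356} (2012), 90--114.

\bibitem{Ei2} F.~Eisele, \emph{Blocks with a generalized quaternion defect group and three simple modules over a $2$-adic ring}, J. Algebra \textbf{456} (2016), 294--322.

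\bibitem{EJR} F.~Eisele, G.~Janssens and T.~Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. \textbf{290} (2018), 1377--1413.

\bibitem{Er} K.~Erdmann, \emph{Blocks of Tame Representation Type and Related Algebras}, Lecture Notes in Math. 1428, Springer, 1990.

\bibitem{Ho1} T.~Holm, \emph{Derived equivalent tame blocks}, J. Algebra \textbf{194} (1997), 178--200.

\bibitem{Ho2} T.~Holm, \emph{Derived equivalence classification of algebras of dihedral, semidihedral, and quaternion type}, J. Algebra \textbf{211} (1999), 159--205.

\bibitem{HZh} T.~Holm and G.~Zhou, \emph{K\"ulshammer ideals and the scalar problem for blocks with dihedral defect groups}, arXiv:0809.1363.

\bibitem{HZi} T.~Holm and A.~Zimmermann, \emph{Generalized Reynolds ideals and derived equivalences for algebras of dihedral and semidihedral type}, J. Algebra \textbf{320} (2008), 3425--3437.

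\bibitem{Ka} M.~Kauer, \emph{Derived equivalence of graph algebras}, Contemp. Math. \textbf{229} (1998), 201--213.

\bibitem{KL} S.~Koshitani and C.~Lassueur, \emph{Splendid Morita equivalences for principal blocks with generalised quaternion defect groups}, arXiv:1807.04497.

\bibitem{KLS} S.~Koshitani, C.~Lassueur and B.~Sambale, \emph{Splendid Morita equivalences for principal blocks with semidihedral defect groups}, arXiv:2010.08541.

\bibitem{Ma} N.~Macgregor, \emph{Morita equivalence classes of tame blocks of finite groups}, J. Algebra \textbf{608} (2022), 719--754; arXiv:2106.13056.

\bibitem{Ol} J.~B.~Olsson, \emph{On $2$-blocks with quaternion and quasidihedral defect groups}, J. Algebra \textbf{36} (1975), 212--241.

\bibitem{OA} OpenAI, \emph{Donovan's Conjecture over Algebraically Closed Fields} and \emph{Integral Donovan Finiteness over Witt Vectors}, preprints, September 2026, github.com/openai/math.

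\bibitem{Pu1} L.~Puig, \emph{Pointed groups and construction of characters}, Math. Z. \textbf{176} (1981), 265--292.

\bibitem{Pu2} L.~Puig, \emph{Nilpotent blocks and their source algebras}, Invent. Math. \textbf{93} (1988), 77--116.

\bibitem{Ri1} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. \textbf{39} (1989), 436--456.

\bibitem{Ri2} J.~Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra \textbf{142} (1991), 383--393.

\bibitem{ZZ} G.~Zhou and A.~Zimmermann, \emph{Classifying tame blocks and related algebras up to stable equivalences of Morita type}, arXiv:1005.0222.

\end{thebibliography}
\end{document}
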